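\documentclass{amsart}
\newcommand\R{\mathbb R}
\newcommand\T{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Supraconvergence on quadtrees and octrees]{On the supraconvergence of the nodal Laplacian\\on quadtrees and octrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2006, Min, Gibou, and Ceniceros introduced a finite difference Laplacian on the vertices of an arbitrary quadtree or octree. Its truncation error is of first order, but on numerical evidence the method has been regarded as second order accurate, for both the solution and its gradient, with no condition on the tree. We show that this is false: there are trees with only two cell sizes on which a harmonic cubic is approximated to first order only. We then prove, for every tree, an error bound of order $(1+\Lambda)h^2$, where $\Lambda$ measures the area of the interfaces between cells of different sizes, and we show that the dependence on $\Lambda$ is optimal. This gives second order convergence under uniform refinement of any fixed tree. For periodic trees we find a necessary and sufficient condition for second order convergence. Finally, under uniform refinement the gradient error is $O(h^2|\log h|)$ in the maximum norm, and the logarithm cannot be removed.
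\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\Omega=(0,1)^d$ with $d=2$ or $3$, and let $\T$ be a partition of $\bar\Omega$ into finitely many closed dyadic cubes, called \emph{cells}. This is a quadtree if $d=2$ and an octree if $d=3$, and we call it a \emph{tree}. We write $h$ for the largest side of a cell and $\kappa$ for the ratio of the largest side to the smallest. Neighboring cells may differ in size by any factor. The \emph{nodes} are the vertices of the cells. An interior node is \emph{regular} if all the cells containing it have the same size, and $I$ denotes the set of the remaining interior nodes. The definitions below apply equally to locally finite partitions of $\R^d$ into dyadic cubes of largest side $h$, which we call infinite trees.

Fix an interior node $x$ and a coordinate vector $e_i$. Let $K_i^\pm$ be a smallest cell containing $x\pm\epsilon e_i$ for all small $\epsilon>0$, and let $s_i^\pm$ be its side. If $\ell(t)$ denotes the largest of the numbers $h,h/2,h/4,\dots$ of which $t$ is an integer multiple, then
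\begin{equation}\label{side}
s_i^\pm\le\ell(x_i).
\end{equation}
This is clear if $\ell(x_i)=h$. Otherwise, take the dyadic cube of side $2\ell(x_i)$ which contains a given cell with vertex $x$. It is a union of smaller cells, and it contains $x\pm\epsilon e_i$ because $x_i$ is the midpoint of its $i$th side. By \eqref{side}, the points $x$ and $x\pm s_i^\pm e_i$ lie on opposite faces of $K_i^\pm$. For a function $v$ on the nodes, let $v_i^\pm$ be the value at $x\pm s_i^\pm e_i$ of the multilinear function which interpolates $v$ at the vertices of $K_i^\pm$, and set
$$
D_iv(x)=\frac2{s_i^++s_i^-}\left(\frac{v_i^+-v(x)}{s_i^+}+\frac{v_i^--v(x)}{s_i^-}\right).
$$
Let $r_{ij}^\pm\in[0,s_i^\pm)$ be the remainder of $x_j$ modulo $s_i^\pm$. For a quadratic polynomial $q$, the error formula for linear interpolation gives
\begin{equation}\label{theta}
D_iq=\partial_i^2q+\sum_{j\ne i}\theta_{ij}\partial_j^2q,\qquad
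\theta_{ij}=\frac1{s_i^++s_i^-}\sum_\pm\frac{r_{ij}^\pm(s_i^\pm-r_{ij}^\pm)}{s_i^\pm}\in[0,\tfrac14].
\end{equation}
The \emph{nodal Laplacian} is the combination which cancels the unwanted terms:
$$
Lv(x)=\sum_{i=1}^dw_iD_iv(x),\qquad w_j=1-\sum_{i\ne j}w_i\theta_{ij}.
$$
If $\theta_{ij}\ne0$, then $\ell(x_j)<\ell(x_i)$ by \eqref{side}. The system for the weights is therefore triangular, and $1/2\le w_j\le1$. At a regular node $L$ is the usual five or seven point Laplacian. In general
$$
Lv(x)=\sum_ya(x,y)\bigl(v(y)-v(x)\bigr),\qquad a(x,y)\ge0,
$$
where the sum is over vertices of cells containing $x$. The \emph{stencil} of $x$ consists of $x$ and the nodes with $a(x,y)>0$.

Since $Lq=\Delta q$ for quadratics, we have $\sum_ya(x,y)|y-x|^2=2d$. Taylor's theorem then yields
\begin{equation}\label{trunc}
|L\phi(x)-\Delta\phi(x)|\le
\begin{cases}
Ch\max|\nabla^3\phi|,&\text{at every interior node},\\
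Ch^2\max|\nabla^4\phi|,&\text{at regular nodes},
\end{cases}
\end{equation}
with an absolute constant $C$ and the maxima taken over the cells containing $x$. For a finite set $S$ of interior nodes, let $\partial S$ be the set of nodes outside $S$ which belong to the stencil of a node of $S$. If $Lv\ge0$ on $S$, then $\max_Sv\le\max_{\partial S}v$, as one sees by adding $\epsilon|x|^2$ to $v$. By this maximum principle, for $u\in C^4(\bar\Omega)$ there is a unique function $u_h$ on the nodes with
\begin{equation}\label{scheme}
Lu_h=\Delta u\ \text{ in }\Omega,\qquad u_h=u\ \text{ on }\partial\Omega.
\end{equation}

A discrete gradient $\nabla_hv(x)$ is obtained by solving \eqref{theta} for the second derivatives, using them to remove the interpolation error from $v_i^\pm$, and differentiating the parabola through $v(x)$ and the two corrected values. We use only the following properties of $\nabla_h$. It is a linear formula on the stencil of $x$, it is exact for quadratics, it is the centered difference at regular nodes, and its coefficients are bounded by $C(\kappa)/h$.

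The scheme \eqref{scheme} is due to Min, Gibou, and Ceniceros \cite{MGC}. It has become the basis of solvers for elliptic and parabolic problems \cite{CMG,TRG} and for incompressible flow \cite{MG,BWBT}. The maximum principle and \eqref{trunc} bound its error by $Ch$. In \cite{MGC}, however, the method is presented as second order accurate for the solution and for its gradient, on trees generated without constraints, and this is supported by computations in the maximum norm. Convergence at a higher order than the truncation error is called \emph{supraconvergence} \cite{KMSWW}. In one dimension the three point scheme is indeed of second order on every mesh. For a uniform grid, Beale and Layton \cite{BL} proved that an $O(h)$ truncation error along an interface costs only $O(h^2)$ in the solution and $O(h^2|\log h|)$ in the gradient. Neither result applies to $L$, which is not symmetric or translation invariant, and we know of no proof of a bound better than $O(h)$ for \eqref{scheme}.

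Thus three questions have remained open.
\begin{itemize}
\item Is $u_h$ second order accurate on all trees?
\item Is it so when a fixed tree is refined uniformly?
\item In the latter case, is $\nabla_hu_h$ second order accurate in the maximum norm?
\end{itemize}
We prove that the answers are no, yes, and no, in both two and three dimensions. Section~\ref{s:counter} exhibits trees with cells of sides $h$ and $h/2$ on which the error is of exact order $h$. Section~\ref{s:bound} gives an error bound which holds on every tree, with a constant independent of $\kappa$, and which depends optimally on the area of the interfaces between cell sizes. It settles the second question. Section~\ref{s:periodic} determines which periodic trees give second order convergence. In Section~\ref{s:grad} we bound the gradient error, and in Section~\ref{s:log} we show that the logarithm in this bound is present for the uniform refinements of a quadtree with seven cells. The paper \cite{MGC} also treats variable coefficients, while our positive results are confined to \eqref{scheme}.

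\section{A counterexample to supraconvergence}\label{s:counter}

Let $o$ be the center of $\Omega$ and put $b(x)=(1/4-|x-o|^2)/(2d)$. Then $Lb=-1$, and $b\le0$ on $\partial\Omega$. Suppose that a function $U$ on the nodes satisfies $LU\le\Delta u-\sigma$ for a constant $\sigma\ge0$. The minimum of $U-u_h-\sigma b$ is then attained on $\partial\Omega$, so
\begin{equation}\label{lower}
u-u_h\ge\sigma b-\osc(U-u),
\end{equation}
where $\osc$ is the difference between the maximum and the minimum over the nodes. We will find such a $U$ with $\sigma$ of order $h$ and $U-u$ of order $h^3$.

Start from the grid of squares of side $2$ with vertices in $2\mathbb Z^2$. Divide into four each of the squares
$$
[2,4]\times[0,2],\qquad[4,6]\times[0,2],\qquad[4,6]\times[2,4],
$$
and do the same to their translates by $8\mathbb Z\times4\mathbb Z$. One period of the resulting infinite tree is drawn in Figure~\ref{f:cell}.

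\begin{figure}[htb]
\centerline{\setlength{\unitlength}{.3in}
\begin{picture}(8,4)
\multiput(0,0)(2,0){5}{\line(0,1){4}}
\multiput(0,0)(0,2){3}{\line(1,0){8}}
\put(3,0){\line(0,1){2}}\put(5,0){\line(0,1){4}}
\put(2,1){\line(1,0){4}}\put(4,3){\line(1,0){2}}
\end{picture}}
\caption{The period $[0,8]\times[0,4]$.}\label{f:cell}
\end{figure}

The tree is also invariant under $x_2\mapsto2-x_2$. Up to these symmetries it has the fourteen nodes listed in Table~\ref{t:chi}. At the midpoint of an edge of a large cell, the weight of the tangential difference is $5/6$. The coefficients $a(x,y)$ there are $5/6$ for the two ends of the edge, $1/6$ for the other two vertices of the large cell, and $2/3$ for the neighbor on the fine side. At all other nodes $w_1=w_2=1$.

Let $p(x)=x_1^3-3x_1x_2^2$. Since $p(y)-p(y-x)$ is a harmonic quadratic in $y$, we have $Lp(x)=\sum_ya(x,y)p(y-x)$. At a node where no interpolation is needed this equals $2(s_1^+-s_1^-)$. At $(3,0)$ it vanishes by symmetry. At the midpoint of a vertical edge of a large cell it equals $\pm\bigl(\frac13p(2,1)+\frac23p(-1,0)\bigr)=0$. Hence $Lp=-2$ at $(2,0)$, $Lp=2$ at $(6,0)$, and $Lp=0$ at the other twelve nodes.

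Let $\chi$ be the function with the symmetries of the tree whose values $\chi_{ij}=\chi(i,j)$ are given in the second column of Table~\ref{t:chi}. The third column expresses $L\chi$ in terms of these values, and the fourth follows by substitution. All entries are exact, and they show that
\begin{equation}\label{super}
L(100p+\chi)\le-8\quad\text{at every node}.
\end{equation}

\begin{table}[ht]
\caption{The function $\chi$ and the verification of \eqref{super}.}\label{t:chi}
\begin{tabular}{crlr}
node&\multicolumn{1}{c}{$\chi$}&\multicolumn{1}{c}{$L\chi$}&$L(100p+\chi)$\\
\hline
$(0,0)$&$0$&$(\chi_{20}+\chi_{60}-2\chi_{00})/4$&$-19/2$\\
$(2,0)$&$-216$&$(\chi_{00}+2\chi_{30}+2\chi_{21}-5\chi_{20})/3$&$-26/3$\\
$(2,1)$&$-153$&$(\chi_{00}+2\chi_{31}+5\chi_{20}-8\chi_{21})/3$&$-28/3$\\
$(3,0)$&$-100$&$(2\chi_{31}+3\chi_{20}+3\chi_{40}-8\chi_{30})/3$&$-32/3$\\
$(3,1)$&$-86$&$\chi_{21}+\chi_{41}+2\chi_{30}-4\chi_{31}$&$-11$\\
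$(4,0)$&$-4$&$\chi_{30}+\chi_{50}+\chi_{41}+\chi_{43}-4\chi_{40}$&$-9$\\
$(4,1)$&$-2$&$\chi_{31}+\chi_{51}+2\chi_{40}-4\chi_{41}$&$-8$\\
$(4,3)$&$-7$&$(\chi_{20}+2\chi_{53}+5\chi_{40}-8\chi_{43})/3$&$-28/3$\\
$(5,0)$&$84$&$\chi_{40}+\chi_{60}+\chi_{51}+\chi_{53}-4\chi_{50}$&$-8$\\
$(5,1)$&$78$&$\chi_{41}+\chi_{61}+2\chi_{50}-4\chi_{51}$&$-12$\\
$(5,3)$&$76$&$\chi_{43}+\chi_{63}+2\chi_{50}-4\chi_{53}$&$-9$\\
$(6,0)$&$178$&$(\chi_{00}+2\chi_{50}+3\chi_{61}+3\chi_{63}-9\chi_{60})/3$&$-10$\\
$(6,1)$&$134$&$(\chi_{00}+2\chi_{51}+5\chi_{60}-8\chi_{61})/3$&$-26/3$\\
$(6,3)$&$134$&$(\chi_{00}+2\chi_{53}+5\chi_{60}-8\chi_{63})/3$&$-10$\\
\hline
\end{tabular}
\end{table}

To pass to three dimensions we \emph{extrude} a quadtree, replacing each square by a column of cubes of the same side. Every node of the octree lies over a node of the quadtree, and the latter is a vertex of the smallest square containing it. Thus $\theta_{31}=\theta_{32}=0$, and $w_1$, $w_2$ are the planar weights. On functions independent of $x_3$ we have $D_3=0$, while $D_1$ and $D_2$ are the planar differences. So $L$ acts on such functions as it does in the plane, and \eqref{super} remains true.

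For $h=2^{-m}$, $m\ge3$, let $\T_h$ be obtained by scaling this tree, or its extrusion, by $\delta=h/2$ and keeping the cells in $\bar\Omega$.

\begin{thm}\label{t:counter}
Let $d=2$ or $3$ and $u=x_1^3-3x_1x_2^2$. On the tree $\T_h$, whose cells have sides $h$ and $h/2$, the solution of \eqref{scheme} satisfies
$$
u(x)-u_h(x)\ge\frac h{50d}\Bigl(\frac14-|x-o|^2\Bigr)-\frac{h^3}2
$$
at every node $x$.
\end{thm}

\begin{proof}
Put $U(x)=u(x)+\delta^3\chi(x/\delta)/100$. By \eqref{super}, $LU\le-8\delta/100=-h/25$. Also $\Delta u=0$ and $\osc(U-u)\le3.94\,\delta^3<h^3/2$. Now apply \eqref{lower}.
\end{proof}

For small $h$ the error is thus bounded below by a multiple of $h$ throughout a fixed ball, so the method is of first order in every discrete $L^q$ norm as well. The gradient is no better in the maximum norm. Indeed, the interior nodes on the line through $o$ parallel to $e_2$ are regular, and the centered differences of $u-u_h$ at alternate nodes between $\partial\Omega$ and $o$ have mean $2(u-u_h)(o)$.

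\begin{remark}
In the plane, exactness for quadratics determines the coefficients on each of the five and six point stencils above. Since $\Delta u=0$, the order cannot be restored on these stencils by another choice of coefficients exact for quadratics, or by averaging the right-hand side. At $(3,0)$ the point $x-s_2^-e_2$ happens to be a node. Using its value in place of the interpolated one changes neither $Lp$ nor Table~\ref{t:chi}.
\end{remark}

\section{An error bound for arbitrary trees}\label{s:bound}

We write $B_r(x)$ for the closed ball, $|A|$ for the volume of a set $A$, and $A^h=\bigcup_{x\in A}B_h(x)$. In this section $C$ and $c$ are positive absolute constants. In particular they do not depend on $\kappa$.

We first show that the inverse of $L$ is dominated by the Newtonian potential, provided that the data are measured at scale $h$. Regularized fundamental solutions were used as majorants on uniform grids by Bramble, Hubbard, and Zl\'amal \cite{BHZ}. Here a correction term is needed to absorb the first order truncation error. Let $\Gamma_R(t)=\log(6R/t)$ if $d=2$ and $\Gamma_R(t)=1/t$ if $d=3$.

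\begin{lem}\label{l:green}
Let $S$ be a finite set of interior nodes, let $R\ge\max(h,\diam S)$, and let $g\ge0$ be a bounded measurable function on $S^h$. Suppose that $v=0$ on $\partial S$ and that $|Lv(x)|\le g(y)$ whenever $x\in S$ and $y\in B_h(x)$. Then
$$
|v(x)|\le C\int_{S^h}\Gamma_R(|x-y|+h)\,g(y)\,dy,\qquad x\in S.
$$
\end{lem}

\begin{proof}
Let $\varepsilon=Kh$, with $K\ge4$ to be chosen. Put $\rho=(|x-y|^2+\varepsilon^2)^{1/2}$ and
$$
\phi_y(x)=\log\frac{2KR}\rho+\frac12-\frac\varepsilon{2\rho}\quad(d=2),\qquad
\phi_y(x)=\frac1\rho-\frac\varepsilon{4\rho^2}\quad(d=3).
$$
Differentiation in $x$ gives
$$
-\Delta\phi_y=\frac\varepsilon{2\rho^3}+\frac{2\varepsilon^2}{\rho^4}-\frac{3\varepsilon^3}{2\rho^5}\quad(d=2),\qquad
-\Delta\phi_y=\frac\varepsilon{2\rho^4}+\frac{3\varepsilon^2}{\rho^5}-\frac{2\varepsilon^3}{\rho^6}\quad(d=3).
$$
As $\varepsilon\le\rho$, in both cases $-\Delta\phi_y\ge\frac12\varepsilon\rho^{-d-1}$ and $|\nabla^3\phi_y|\le C\rho^{-d-1}$, with $C$ independent of $K$. On the cells containing $x$ the function $\rho$ is at least half its value at $x$. Hence, by \eqref{trunc}, we can fix an absolute constant $K$ for which
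$$
-L\phi_y\ge(K/2-C)h\rho^{-d-1}\ge h\rho^{-d-1}.
$$
Set $\Phi=\int_{S^h}\phi_y\,g(y)\,dy$. For $x\in S$ we obtain
$$
-L\Phi(x)\ge\int_{B_h(x)}h\rho^{-d-1}g(y)\,dy\ge c|Lv(x)|.
$$
If $x\in S\cup\partial S$ and $y\in S^h$, then $\rho\le4R+Kh\le2KR$, and so $\phi_y(x)\ge0$. The maximum principle now gives $c|v|\le\Phi$ on $S$. Finally, for $x\in S$ we have $|x-y|+h\le\min(2\rho,3R)$, whence $\phi_y(x)\le C\Gamma_R(|x-y|+h)$.
\end{proof}

The tree enters the error bound through one number.

\begin{defn}
The \emph{interface density} of a tree is
$$
\Lambda=\sup_{x\in\R^d,\ r>0}\frac{|I^h\cap B_r(x)|}{h\,r^{d-1}}.
$$
A sequence of trees is \emph{piecewise uniform} if each tree is obtained from the preceding one by dividing every cell into $2^d$ equal cubes.
\end{defn}

We always have $\Lambda\le C/h$. In a piecewise uniform sequence, $I$ lies on the faces of the cells of the first tree, so $\Lambda$ is bounded. More generally, $\Lambda$ is bounded if $I$ stays within distance $O(h)$ of a fixed finite union of Lipschitz graphs. This permits refinement to any depth near a curve or surface.

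\begin{thm}\label{t:bound}
For every tree and every $u\in C^4(\bar\Omega)$,
$$
\max|u-u_h|\le C(1+\Lambda)h^2\|u\|_{C^4}.
$$
In particular, \eqref{scheme} is second order accurate on every piecewise uniform sequence.
\end{thm}

\begin{proof}
Let $S$ and $R$ be as in Lemma~\ref{l:green}, and let $x\in S$. We have $\int_{S^h}\Gamma_R(|x-y|+h)\,dy\le CR^2$. Splitting into shells with outer radii $r_k=2^{1-k}R$, we also get
$$
\int_{S^h\cap I^h}\Gamma_R(|x-y|+h)\,dy\le\sum_{k\ge0}\Lambda hr_k^{d-1}\Gamma_R(r_k/2)\le C\Lambda hR.
$$
The lemma with $g=h^2+h1_{I^h}$ therefore shows that, if $v=0$ on $\partial S$,
\begin{equation}\label{local}
|Lv|\le h^2+h1_I\ \text{ on }S\quad\Longrightarrow\quad\max_S|v|\le Ch^2(R^2+\Lambda R).
\end{equation}
By \eqref{trunc}, $|L(u-u_h)|\le C(h^2+h1_I)\|u\|_{C^4}$. It remains to take for $S$ the set of all interior nodes, and $R=2$.
\end{proof}

\begin{remark}
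The factor $1+\Lambda$ is optimal over its whole range. In the tree of Section~\ref{s:counter}, replace the horizontal period $8$ by an even integer $P>8$, leave the additional squares undivided, and put $\chi=0$ for $8\le x_1\le P$. The last thirteen rows of Table~\ref{t:chi} are unchanged. Elsewhere $L(100p+\chi)$ equals $-54$ on the line $x_1=0$, equals $89/2$ on $x_1=8$, and vanishes for $8<x_1<P$. Let $\psi$ be the $P$-periodic function given by
$$
\psi=100\bigl(\min(x_1,8)-8x_1/P\bigr)+4x_1(P-x_1)/P,\qquad0\le x_1\le P.
$$
Then $L\psi+8/P$ equals $54$ on $x_1=0$, equals $-50$ on $x_1=8$, and vanishes at the other nodes of the period. Thus $L(100p+\chi+\psi)\le-8/P$, and $\osc(\chi+\psi)\le P+1200$. Scale by $\delta=h/2$, and suppose that the number $n=1/(P\delta)$ of periods across $\Omega$ is at least $2$. Then $\Lambda\le Cn$, while \eqref{lower} gives, for $u=p$ and all sufficiently small $h$,
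$$
(u-u_h)(o)\ge\frac{\delta^2}{100}\Bigl(\frac nd-\frac1n-1200\,\delta\Bigr)\ge cnh^2.
$$
\end{remark}

\section{A criterion for periodic trees}\label{s:periodic}

When the irregular nodes fill the domain, second order convergence can still result from cancellation. To decide when it does, we need a connectivity property of the stencils, which will also be used in the next section.

\begin{lem}\label{l:path}
Any two nodes $x,y$ of an infinite tree are joined by a sequence of distinct nodes $x=z_0,\dots,z_n=y$, all within distance $2h$ of the segment $[x,y]$, such that $a(z_k,z_{k+1})\ge1/(2h^2)$ for every $k$.
\end{lem}

\begin{proof}
Call a sequence with this lower bound on the coefficients a path. Suppose that a node $z$ and the points $z\pm\epsilon e_i$, for one choice of sign, lie on an edge of a cell. Then $s_i^\pm$ divides the side of that cell, and hence divides $z_j$ for $j\ne i$. So $z\pm s_i^\pm e_i$ is a node on the same edge, and its coefficient is at least $w_i/h^2\ge1/(2h^2)$. It follows that any two vertices of a cell are joined by a path along its edges.

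Next let $Q$ be a dyadic cube which is a union of cells. Any two vertices of cells in $Q$ are joined by a path in $Q$. This follows by induction, because if $Q$ is not a cell, then its center is a vertex of a cell in each of its $2^d$ children. We apply this to the dyadic cubes of side $h$ which meet $[x,y]$, noting that two such cubes which intersect share a corner. Deleting loops completes the proof.
\end{proof}

Let $\mathcal P$ be an infinite tree with largest side $1$ which is invariant under $M\mathbb Z^d$ for a positive integer $M$. For $h=2^{-m}$ let $\T_h$ consist of the cells of $h\mathcal P$ in $\bar\Omega$. By Lemma~\ref{l:path}, the nodal Laplacian $L_{\mathcal P}$ of $\mathcal P$, acting on periodic functions, generates an irreducible finite Markov chain. Let $\langle\,\cdot\,\rangle$ be the mean with respect to its unique invariant probability. For periodic $g$, the equation $L_{\mathcal P}\chi=g$ has a periodic solution exactly when $\langle g\rangle=0$. For a multi-index with $|\alpha|=3$, define
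$$
\tau_\alpha(z)=\sum_{z'}a(z,z')(z'-z)^\alpha,\qquad\mu_\alpha=\langle\tau_\alpha\rangle,
$$
using the coefficients of $L_{\mathcal P}$. The numbers $\mu_\alpha$ are computed by solving one finite linear system. They are the analogue of the third order tensor which governs the rate of periodic homogenization in non-divergence form \cite{GTY}. A related zero mean condition for finite volume schemes is studied in \cite{BS}, and cancellation by point symmetry is a standard source of finite element superconvergence \cite{BK}.

\begin{thm}\label{t:periodic}
On the trees $\T_h$, the error is $O(h^2)$ for every $u\in C^4(\bar\Omega)$ if and only if $\mu_\alpha=0$ for all $|\alpha|=3$. This condition holds if $\mathcal P$ is invariant under reflection through some point. If $\mu_\alpha\ne0$, then the error for $u=x^\alpha$ is of exact order $h$.
\end{thm}

\begin{proof}
Choose periodic $\chi_\alpha$ with $L_{\mathcal P}\chi_\alpha=\mu_\alpha-\tau_\alpha$, and set
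$$
U(x)=u(x)+h^3\sum_{|\alpha|=3}\chi_\alpha(x/h)\,\partial^\alpha u(x)/\alpha!.
$$
Taylor expansion gives $Lu=\Delta u+h\sum_\alpha\tau_\alpha(x/h)\partial^\alpha u/\alpha!+O(h^2)$. The coefficients of $L$ are $O(h^{-2})$, and $\partial^\alpha u$ varies by $O(h)$ on a stencil. Freezing $\partial^\alpha u$ at the center of the stencil, we find
\begin{equation}\label{expand}
LU=\Delta u+h\sum_{|\alpha|=3}\mu_\alpha\partial^\alpha u/\alpha!+O(h^2).
\end{equation}
If all $\mu_\alpha$ vanish, the maximum principle with a quadratic barrier gives $U-u_h=O(h^2)$, and $U-u=O(h^3)$. If $\mu_\alpha\ne0$, take $u=\pm x^\alpha$ with the sign opposite to that of $\mu_\alpha$. Then \eqref{expand} and \eqref{lower} give $(u-u_h)(o)\ge|\mu_\alpha|h/(8d)-O(h^2)$. The matching upper bound is contained in Theorem~\ref{t:bound}.

A point reflection which preserves $\mathcal P$ commutes with $L_{\mathcal P}$, and so preserves the invariant probability. It changes the sign of $\tau_\alpha$, and therefore $\mu_\alpha=0$.
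\end{proof}

\section{Convergence of the gradient}\label{s:grad}

From now on constants may depend on $\kappa$. Maxima and oscillations over a ball are taken over the nodes in it, and balls written without a center are concentric. Since $L$ does not commute with difference quotients, we estimate the gradient by comparison with harmonic functions on a sequence of scales, following the compactness method of Avellaneda and Lin \cite{AL}. The first two lemmas concern infinite trees. The first is an estimate of the kind proved by Kuo and Trudinger \cite{KT} for positive difference operators, and in our setting it has a short direct proof.

\begin{lem}\label{l:osc}
There are $K_0$ and $\eta>0$, depending only on $\kappa$, such that if $r\ge K_0h$ and $Lv=0$ in $B_{4r}$, then
$$
\osc_{B_r}v\le(1-\eta)\osc_{B_{5r}}v.
$$
\end{lem}

\begin{proof}
Normalize so that $v$ has minimum $0$ and maximum $1$ in $B_{5r}$. Let $Y$ be the set of points of $B_r$ within distance $h$ of a node where $v\ge1/2$. Every point is within distance $h$ of a node, so, replacing $v$ by $1-v$ if necessary, we may assume that $|Y|\ge|B_r|/2$. Define
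$$
\Psi(x)=\frac1r\int_Y\bigl(|x-y|^{1-d}-(3r)^{1-d}\bigr)\,dy.
$$
Then $\Psi\le C_1$ everywhere, $\Psi\ge c_1>0$ in $B_r$, and $\Psi\le0$ outside $B_{4r}$. We have $\Delta|x|^{1-d}=(d-1)|x|^{-d-1}$, and the third derivatives of $|x|^{1-d}$ are $O(|x|^{-d-2})$. By \eqref{trunc} there is thus an absolute constant $K$ such that $L\Psi\ge0$ on the set $S$ of nodes of $B_{4r}$ at distance at least $Kh$ from $Y$.

Any other node of $B_{4r}$ is within distance $(K+1)h$ of a node where $v\ge1/2$. Join the two as in Lemma~\ref{l:path}. The path lies in $B_{4r}$ if $K_0$ is large, and its length is bounded in terms of $\kappa$. Since $\sum_ya(x,y)\le2d\kappa^2/h^2$, the relations $Lv(z_k)=0$ and $v\ge0$ imply $v(z_k)\ge v(z_{k+1})/(4d\kappa^2)$. Hence $v\ge c_2>0$ at the nodes of $B_{4r}\setminus S$. It follows that $v\ge c_2\Psi/C_1$ at all nodes of $B_{5r}\setminus S$, and then also on $S$ by the maximum principle. So $v\ge c_1c_2/C_1$ in $B_r$.
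\end{proof}

\begin{lem}\label{l:affine}
There are $\lambda\in(0,1/8]$ and $K_1\ge4/\lambda$, depending only on $\kappa$, with the following property. Let $r\ge K_1h$, let $S$ be the set of nodes in $B_{r/2}$, and suppose that $Lv=0$ on $S$ and $|v|\le1$ on $S\cup\partial S$. Then $|v-l|\le\lambda/2$ in $B_{\lambda r}$ for some affine function $l$.
\end{lem}

\begin{proof}
A harmonic function bounded by $1$ in the interior of $B_{1/4}$ differs from its linear Taylor polynomial by at most $C_0\lambda^2$ in $B_\lambda$, for $\lambda\le1/8$. Fix such a $\lambda$ with $C_0\lambda\le1/4$. If no $K_1$ works, then after translation and scaling we have counterexamples $v_n$ with $r=1$ and $h_n\to0$. Iteration of Lemma~\ref{l:osc} gives an exponent $\beta>0$ such that
$$
|v_n(x)-v_n(y)|\le C(|x-y|+h_n)^\beta
$$
for nodes $x,y\in B_{1/4}$. By the Arzel\`a--Ascoli argument, there is a continuous function $v$ on $B_{1/4}$ with $|v|\le1$ and $\max_{B_{1/4}}|v_n-v|\to0$ along a subsequence.

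Suppose that $q$ is quadratic and that $v-q$ has a strict local maximum at an interior point. For large $n$ there is a nearby node at which $v_n-q$ is maximal on the stencil. At that node $0\ge L(v_n-q)=-\Delta q$. Minima are treated in the same way. Thus $v$ is a viscosity solution of $\Delta v=0$, and so is harmonic. Its linear Taylor polynomial $l$ satisfies $|v_n-l|\le\lambda/4+o(1)$ in $B_\lambda$, a contradiction.
\end{proof}

\begin{thm}\label{t:grad}
Let $u\in C^4(\bar\Omega)$, let $x$ be an interior node of a tree, and let $D=\min(1,\dist(x,I))$. Then
$$
|\nabla u(x)-\nabla_hu_h(x)|\le C(\kappa)\,h^2\Bigl(1+\Lambda\log\frac4{h+D}\Bigr)\|u\|_{C^4}.
$$
In particular, on a piecewise uniform sequence the gradient error is $O(h^2|\log h|)$ in the maximum norm, and $O(h^2)$ in the norm $(h^d\sum_x|\cdot|^q)^{1/q}$ for each $1\le q<\infty$.
\end{thm}

\begin{proof}
Assume that $\|u\|_{C^4}=1$ and put $e=u-u_h$. As $|\nabla u-\nabla_hu|\le Ch^2$, it suffices to bound $\nabla_he(x)$. If $K_1h>1$ this follows at once from Theorem~\ref{t:bound}, so let $K_1h\le1$.

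Extend the tree and the set $I$ to $\R^d$ by repeated reflection in the faces of $\Omega$, and extend $e$ by odd reflection. At nodes on the reflecting hyperplanes $Le=0$ by symmetry. Therefore $|Le|\le C(h^2+h1_I)$ at all nodes. The extension does not change $D$. A ball of radius at most $2$ meets boundedly many copies of the original set $I^h$, so \eqref{local} remains valid for $R\le1$, with a larger constant.

Let $r_k=\lambda^k$, and let $n$ be the first index with $r_n<K_1h$. Then $r_n\ge4h$. With balls centered at $x$, choose for $0\le k\le n$ an affine function $l_k$ which minimizes
$$
E_k=r_k^{-1}\max_{B_{r_k}}|e-l_k|.
$$
For $k<n$, let $S$ be the set of nodes in $B_{r_k/2}$. On $S\cup\partial S\subset B_{r_k}$ write $e-l_k=v+z$, where $Lv=0$ on $S$ and $z=0$ on $\partial S$. The maximum principle gives $|v|\le r_kE_k$. Since $Lz=Le$, we have $|z|\le Ch^2(r_k^2+\Lambda r_k)$ by \eqref{local}. If $r_k<D$, then $S$ does not meet $I$ and the term $\Lambda r_k$ may be omitted. Applying Lemma~\ref{l:affine} to $v$, we obtain
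\begin{equation}\label{recur}
E_{k+1}\le\tfrac12E_k+Ch^2\bigl(r_k+\Lambda1_{\{r_k\ge D\}}\bigr).
\end{equation}
At most $C\log(4/(h+D))$ indices $k<n$ have $r_k\ge D$, and $E_0\le\max|e|\le C(1+\Lambda)h^2$ by Theorem~\ref{t:bound}. Summation of \eqref{recur} yields
$$
\sum_{k=0}^nE_k\le Ch^2\Bigl(1+\Lambda\log\frac4{h+D}\Bigr).
$$

Every point is within distance $h$ of a node, so an affine function satisfies $|\nabla l|\le2r^{-1}\max_{B_r}|l|$ when $r\ge4h$. Hence $|\nabla l_0|\le C\max|e|$ and $|\nabla l_{k+1}-\nabla l_k|\le C(E_k+E_{k+1})$. The stencil of $x$ lies in $B_{r_n}$, and so
$$
|\nabla_he(x)|\le|\nabla l_n|+Ch^{-1}r_nE_n\le C\max|e|+C\sum_{k=0}^nE_k.
$$
This proves the pointwise bound. In a piecewise uniform sequence $\kappa$ is constant, $\Lambda$ is bounded, and $O((t+h)h^{-d})$ nodes lie within distance $t$ of $I$. The last assertions follow.
\end{proof}

\section{Loss of a logarithm on piecewise uniform trees}\label{s:log}

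For $h=2^{-m}$, $m\ge1$, let $\T_h$ be the quadtree with cells of side $h/2$ in $[0,1/2]^2$ and of side $h$ in the other three quadrants. This sequence is piecewise uniform, and its first member has seven cells.

\begin{thm}\label{t:log}
For these trees and $u=x_1^3$,
$$
\liminf_{h\to0}\frac{\max|\nabla u-\nabla_hu_h|}{h^2|\log h|}\ge\frac3{8\pi}.
$$
The same holds for the extruded trees in three dimensions.
\end{thm}

\begin{proof}
Let $d=2$ and $e=u-u_h$. Let $\gamma$ be the closed segment from $o'=(1/2,0)$ to $o=(1/2,1/2)$. At the interior nodes on $\gamma$ we have $w_1=1$, $s_1^+=h$, and $s_1^-=h/2$. At every other interior node the stencil and its coefficients are symmetric about the vertical line through the node. Therefore
\begin{equation}\label{source}
Le=h1_\gamma.
\end{equation}

Let $W\in H^1_0(\Omega)$ be the function for which $-\Delta W$ is the length measure on $\gamma$. By odd reflection, $W$ is the logarithmic potential of $\gamma$, minus that of its mirror image in the line $x_2=0$, plus a function harmonic near $\bar\Omega$. In particular it is continuous. In terms of $\zeta=x_1+ix_2$, off $\gamma$ we have
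$$
\partial_2W+i\partial_1W=\frac1{2\pi}\Bigl(\log\frac{\zeta-o}{\zeta-o'}-\log\frac{\zeta-o'}{\zeta-\bar o}\Bigr)+H(\zeta),
$$
with principal logarithms and $H$ holomorphic near $\bar\Omega$. Let $t(x)=\dist(x,\{o,o'\})$. The formula shows that $|\nabla W|\le C\log(2/t)$ and $|\nabla^3W|\le Ct^{-2}$ in $\Omega\setminus\gamma$, and that
\begin{equation}\label{tip}
\partial_2W=\frac1{2\pi}\log|x-o|+O(1)\quad\text{near }o.
\end{equation}

We claim that at interior nodes with $t\ge4h$,
\begin{equation}\label{LW}
LW=-\frac4{3h}1_\gamma+O(ht^{-2}).
\end{equation}
If $B_{2h}(x)$ misses $\gamma$, this is \eqref{trunc}. Otherwise we apply \eqref{trunc} to $W+\frac12|x_1-\frac12|$, which is harmonic in that ball. The nodal Laplacian of $\frac12|x_1-\frac12|$ is $2/(s_1^++s_1^-)=4/(3h)$ on $\gamma$. It vanishes off the line $x_1=1/2$, since no cell crosses this line. This proves \eqref{LW}.

At nodes with $t<4h$, the bound on $\nabla W$ gives $|LW|\le Ch^{-1}|\log h|$. Together with \eqref{source} and \eqref{LW}, this shows that
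$$
\bigl|L(e+\tfrac34h^2W)\bigr|\le Ch^3|\log h|\,(t+h)^{-2}
$$
at all interior nodes. We apply Lemma~\ref{l:green} with $R=2$ and $g$ a multiple of the right-hand side. The kernel is at most $C|\log h|$, and so is the integral of $(t+h)^{-2}$. Hence
\begin{equation}\label{asym}
\max\bigl|e+\tfrac34h^2W\bigr|\le Ch^3|\log h|^3.
\end{equation}

Let $n=\lceil|\log h|^3\rceil$ and $T=2nh$. For small $h$ the nodes $o+khe_2$, $k=1,3,\dots,2n-1$, are interior and regular. Since $u$ is independent of $x_2$, the second component of $\nabla u-\nabla_hu_h$ at these nodes is the centered difference of $e$. By \eqref{asym} and \eqref{tip}, its mean over them is
$$
\frac{e(o+Te_2)-e(o)}T=\frac{3h^2}{8\pi}\log\frac1T+O(h^2).
$$
As $\log(1/T)=(1+o(1))|\log h|$, the planar result follows.

In three dimensions, let $v$ be the difference between the error on the extruded tree and the planar error, the latter regarded as independent of $x_3$. Then $Lv=0$ in $\Omega$, and $\max|v|\le Ch^2$ by Theorem~\ref{t:bound}. We repeat the iteration in the proof of Theorem~\ref{t:grad} for $v$, starting from the radius $1/4$. The source term in \eqref{recur} is now absent, and we get $|\nabla_hv|\le Ch^2$ within distance $1/8$ of the center of the cube. The planar lower bound therefore carries over to the nodes above those just considered in the plane $x_3=1/2$.
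\end{proof}

\end{document}
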